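\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Plane waves and the massless Dirac action:\\
an elementary proof of the Downes--Vassiliev theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the weighted eigenvalue problem for a self-adjoint elliptic
$2\times2$ differential operator of first order on a closed 3-manifold, with
trace-free principal symbol and vanishing subprincipal symbol. Downes and
Vassiliev showed that the second asymptotic coefficient of its counting
function is a multiple of the massless Dirac action. We give a short direct
proof. We apply the propagator to a cut-off plane wave and find that the first
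correction reduces to one commutator of $2\times2$ matrices. Beyond basic
elliptic theory, the argument needs only the Fourier transform and Duhamel's
formula. It uses no Fourier integral operators, pseudodifferential calculus or
heat kernel expansions.
\end{abstract}

\section{Main result}
\label{sec:main}

Let $M$ be a closed connected 3-manifold and let $L$ be a formally
self-adjoint elliptic first order differential operator with smooth
coefficients on 2-columns of complex half-densities over $M$. Suppose that the
principal symbol $L_\mathrm{prin}(x,p)=\gamma^\alpha(x)\,p_\alpha$ has zero
trace and that the subprincipal symbol vanishes. This means that the
$\gamma^\alpha$ are trace-free Hermitian $2\times2$ matrices and that, in
every chart,
\begin{equation}
\label{L}
L=-i\gamma^\alpha\partial_\alpha-\frac i2(\partial_\alpha\gamma^\alpha).
\end{equation}
Here $\partial_\alpha:=\partial/\partial x^\alpha$, and repeated Greek indices
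are summed from 1 to 3.

Fix a smooth function $w>0$ and let $\lambda_k$ be the eigenvalues of the
problem
\begin{equation}
\label{problem}
Lv=\lambda wv,
\end{equation}
repeated according to multiplicity. For real $\lambda$ put
$N(\lambda):=\#\{k:0<\lambda_k<\lambda\}$. We are concerned with the
coefficients in the expansion
\begin{equation}
\label{weyl}
N(\lambda)=a\lambda^3+b\lambda^2+o(\lambda^2),\qquad\lambda\to+\infty,
\end{equation}
and in its mollified version
\begin{equation}
\label{weylmoll}
(\rho*N)(\lambda)=a\lambda^3+b\lambda^2+o(\lambda^2),\qquad\lambda\to+\infty,
\end{equation}
where $\rho$ is a Schwartz function with $\int\rho(\mu)\,d\mu=1$ and
$\int\mu\rho(\mu)\,d\mu=0$. Formula \eqref{weyl} is known to hold under a
nonperiodicity condition on the Hamiltonian flow, and \eqref{weylmoll} holds
whenever the Fourier transform of $\rho$ has small enough support. These
results go back to Ivrii \cite{Ivrii}; see Theorems 8.4 and 7.2 in
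\cite{CDV1}.

Downes and Vassiliev \cite{DV} found the geometric meaning of $b$. Their proof
is the last link of a long chain. A formula for general systems is obtained in
\cite{CDV1} by writing the propagator as a sum of oscillatory integrals. It
contains the curvature of a $\mathrm{U}(1)$ connection on the cotangent
bundle, which is converted into the torsion of a frame in \cite{CDV2}. Torsion
is then converted into the Dirac Lagrangian by a calculation from Appendix~B
of \cite{CV}.

Parts of this chain can be bypassed. Avetisyan, Sj\"ostrand and Vassiliev
\cite{ASV} simplified the first link, replacing the propagator by a
pseudodifferential construction of the resolvent. For operators of Dirac type,
such as $L$, the second coefficient is also available from the work of Branson
and Gilkey \cite{BG}, Sandoval \cite{Sandoval}, and Li and Strohmaier
\cite{LS}; the last paper explains the connection with \cite{CDV1,CDV2}. That
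route rests on heat kernel expansions, the wave parametrix or the Wodzicki
residue.

Our aim is to get from \eqref{L} to the Dirac action without any of this
machinery. We first recall from \cite{DV} the objects that enter the answer.

\medskip

\textbf{The metric.}
The square of a trace-free Hermitian $2\times2$ matrix is a nonnegative
multiple of the identity matrix $I$. By ellipticity, the relation
\begin{equation}
\label{metric}
(\gamma^\alpha p_\alpha)^2=g^{\alpha\beta}p_\alpha p_\beta\,I
\end{equation}
therefore defines a Riemannian metric $g$. Equivalently,
$\det L_\mathrm{prin}=-g^{\alpha\beta}p_\alpha p_\beta$. We lower indices with
$g$ and write $d\mathrm{vol}:=\sqrt{\det g_{\alpha\beta}}\,dx$.

\medskip

\textbf{The spinor field.}
Take a reference principal symbol $\sigma^\alpha(x)\,p_\alpha$ with the same
spin structure as $L_\mathrm{prin}$, which means that
\begin{equation}
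\label{R}
\gamma^\alpha=R\sigma^\alpha R^*
\end{equation}
for some smooth $R:M\to\mathrm{SU}(2)$. Any symbol with metric $g$ that is
close to $L_\mathrm{prin}$ qualifies, see Remark~\ref{rem:close}. The spinor
field $\xi:M\to\mathbb{C}^2\setminus\{0\}$ is defined by
\begin{equation}
\label{xi}
R=\frac1{\|\xi\|}
\begin{pmatrix}\overline{\xi^1}&\overline{\xi^2}\\-\xi^2&\xi^1\end{pmatrix},
\qquad\|\xi\|=w,
\qquad\text{that is,}\qquad
R\xi=\begin{pmatrix}w\\0\end{pmatrix}.
\end{equation}

\textbf{The action.}
Put $\nabla_\alpha\sigma^\beta:=\partial_\alpha\sigma^\beta
+\Gamma^\beta_{\alpha\nu}\sigma^\nu$, where $\Gamma^\beta_{\alpha\nu}$ are the
Christoffel symbols of $g$, and define $\nabla_\alpha\gamma^\beta$ in the same
way. The massless Dirac operator and the massless Dirac action are
\begin{equation}
\label{W}
W:=-i\sigma^\alpha\Bigl(\partial_\alpha
+\frac14\sigma_\beta(\nabla_\alpha\sigma^\beta)\Bigr),
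\qquad
S(\xi):=\int_M\operatorname{Re}(\xi^*W\xi)\,d\mathrm{vol}.
\end{equation}

The result we prove is Theorem 1.1 of \cite{DV}, in the global form given in
Section~4 of that paper.

\begin{theorem}
\label{thm}
Whenever \eqref{weyl} or \eqref{weylmoll} holds, its coefficients are
\begin{equation}
\label{ab}
a=\frac1{6\pi^2}\int_M\|\xi\|^3\,d\mathrm{vol},
\qquad
b=\frac{S(\xi)}{2\pi^2}\,.
\end{equation}
\end{theorem}

Some comments on the proof are in order.

Firstly, here as in \cite{DV}, the theorem is about the values of the
coefficients, and we do not reprove the existence of the expansions. What we
establish is that for every $f\in C_c^\infty(0,+\infty)$, with no assumption
on the flow,
\begin{equation}
\label{trace}
\sum_kf(h\lambda_k)=\int_0^\infty(3a_0\lambda^2+2b_0\lambda)\,f(h\lambda)\,d\lambda
+O(h^{-3/2}),\qquad h\to0^+,
\end{equation}
where $a_0$ and $b_0$ denote the right-hand sides in \eqref{ab}. The theorem
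then follows by an integration by parts. The gain comes from the fact that
\eqref{trace} sees the propagator only for times of order $h$. For such times
a plane wave needs no change of phase function, and no eigenvectors of the
principal symbol have to be introduced.

Secondly, the only facts we quote about $L$ are the following textbook ones,
see \cite[Chapter III, \S5]{LM}. A formally self-adjoint elliptic first order
operator on a closed manifold has an orthonormal basis of smooth
eigenfunctions, every bounded interval contains finitely many of its
eigenvalues, and
\begin{equation}
\label{elliptic}
\|v\|_{H^m}\le C_m\bigl(\|L^mv\|_{L^2}+\|v\|_{L^2}\bigr)
\end{equation}
for all smooth $v$ and $m=1,2,\dots$.

Thirdly, the orientation of the triple $\gamma^1,\gamma^2,\gamma^3$ (the
topological charge of \cite{DV}) plays no role, so both of its values are
treated at once.

Finally, several of the ideas are borrowed. That one should identify $b$ from
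a trace much cruder than the wave trace is the starting point of \cite{ASV}.
Evaluating traces on plane waves is a familiar device in physics
\cite{Fujikawa,Nepomechie}. Expansions of the type \eqref{trace} are usually
derived from the semiclassical functional calculus \cite{HR}, and our use of
Duhamel's formula is a rudimentary form of the successive approximations of
\cite{Ivrii}. The $\mathrm{SU}(2)$ covariance of $W$, which we verify in
Section~\ref{sec:spinor}, is classical (see Appendix~A of \cite{CDV2}), and
the removal of the weight by scaling follows \cite{DV}. Our contribution is
the direct calculation of Section~\ref{sec:waves} and the short proof that
results from it.

Section~\ref{sec:spinor} contains the algebra and Section~\ref{sec:waves} the
analysis. They are combined in Section~\ref{sec:proof}.
Appendix~\ref{sec:example} tests the constants on the 3-sphere.

\section{The Dirac Lagrangian in terms of the principal symbol}
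\label{sec:spinor}

Identify the space $\mathcal H$ of trace-free Hermitian $2\times2$ matrices
with Euclidean $\mathbb{R}^3$ by means of the standard Pauli matrices. Then
$XY=(X\cdot Y)I+i\,X\times Y$ for $X,Y\in\mathcal H$. Applying this rule
twice, we get
\begin{equation}
\label{triple}
XYZ-i(X,Y,Z)I\in\mathcal H,
\qquad\text{hence}\qquad
\tr(XYZ)=2i(X,Y,Z),
\end{equation}
where $(X,Y,Z):=(X\times Y)\cdot Z$ is the triple product, real and totally
antisymmetric. We also have
\begin{equation}
\label{contraction}
\gamma_\beta\gamma^\beta=3I,
\qquad
\gamma_\beta X\gamma^\beta=-X\quad\text{whenever }\tr X=0.
\end{equation}
Indeed, in coordinates orthonormal at a given point the $\gamma^\beta$
anticommute and square to $I$, by \eqref{metric}. This gives
\eqref{contraction} for $X=\gamma^1,\gamma^2,\gamma^3$, and these matrices
span all trace-free matrices over $\mathbb C$.

Put
\begin{equation}
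\label{tau}
\tau:=\frac14(\gamma^\alpha,\gamma_\beta,\partial_\alpha\gamma^\beta)
=\frac14(\gamma^\alpha,\gamma_\beta,\nabla_\alpha\gamma^\beta).
\end{equation}
The two expressions agree because $\Gamma^\beta_{\alpha\nu}$ is symmetric in
$\alpha,\nu$ while $(\gamma^\alpha,\gamma_\beta,\gamma^\nu)$ is antisymmetric.
The second one shows that $\tau$ is a scalar function on $M$. (Up to a
constant factor it is the axial torsion of \cite{CDV2,DV}; we shall not need
this.)

\begin{lemma}
\label{lem:spinor}
We have $\operatorname{Re}(\xi^*W\xi)=w^2\tau$.
\end{lemma}

\begin{proof}
The matrix $X_\alpha:=R\,\partial_\alpha R^*=-(\partial_\alpha R)R^*$ is
trace-free because $\det R=1$. Differentiation of
$\sigma^\beta=R^*\gamma^\beta R$ gives
$R(\nabla_\alpha\sigma^\beta)R^*=\nabla_\alpha\gamma^\beta+[X_\alpha,\gamma^\beta]$,
and $\gamma_\beta[X_\alpha,\gamma^\beta]=-4X_\alpha$ by \eqref{contraction}.
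Hence
\[
RWR^*=-i\gamma^\alpha\Bigl(\partial_\alpha+X_\alpha
+\frac14\gamma_\beta(\nabla_\alpha\gamma^\beta)-X_\alpha\Bigr)
=-i\gamma^\alpha\partial_\alpha+\tau I+iH,
\]
where $H(x)$ is Hermitian by \eqref{triple}. Since $R\xi=(w,0)^T$, we obtain
\[
\xi^*W\xi=-iw(\partial_\alpha w)(\gamma^\alpha)_{11}+w^2\tau+iw^2H_{11}\,.
\]
The first and last terms are purely imaginary.
\end{proof}

\begin{remark}
\label{rem:close}
If two trace-free Hermitian symbols $\sigma^\alpha p_\alpha$ and
$\gamma^\alpha p_\alpha$ have the same metric, then
$\sigma^\alpha(x)\mapsto\gamma^\alpha(x)$ defines an orthogonal map of
$\mathcal H$ depending smoothly on $x$. If the symbols are close, this map is
close to the identity. The double covering
$\mathrm{SU}(2)\to\mathrm{SO}(\mathcal H)$ given by conjugation is a
diffeomorphism near the identity, so \eqref{R} holds with a unique smooth $R$
close to $I$.
\end{remark}

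\section{Plane wave calculation}
\label{sec:waves}

In this section $w=1$, so that the $\lambda_k$ are the eigenvalues of $L$. We
denote the orthonormal eigenfunctions by $v_k$.

\begin{lemma}
\label{lem:trace}
Let $f\in C_c^\infty(0,+\infty)$, extended by zero to $\mathbb R$. Then, as
$h\to0^+$,
\begin{equation}
\label{trace1}
\sum_kf(h\lambda_k)=\frac1{2\pi^2h^3}\int_M\int_0^\infty
(r^2+2h\tau r)\,f(r)\,dr\,d\mathrm{vol}+O(h^{-3/2}).
\end{equation}
\end{lemma}

\begin{proof}
Throughout, $0<h\le1$, and constants are independent of $h$ and of the
variables $t$ and $p$ introduced below.

\medskip

\textbf{Step 1: reduction to plane waves.}
Choose finitely many smooth real functions $\chi$, each compactly supported in
a chart, with $\sum\chi^2=1$. Fix one of them. For
$p\in\mathbb{R}^3\setminus\{0\}$ put, in the corresponding chart,
\[
E:=e^{ip\cdot x/h}\chi I,
\qquad
F(p):=\langle E,f(hL)E\rangle,
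\qquad\text{where}\quad
\langle P,Q\rangle:=\int_M\tr(P^*Q)\,dx.
\]
The columns of $E$ are regarded as half-densities, extended by zero to $M$,
and operators act on matrices column by column. Expanding in eigenfunctions we
get the finite sum
$F(p)=\sum_kf(h\lambda_k)\,\bigl\|\int e^{-ip\cdot x/h}\chi v_k\,dx\bigr\|^2$.
By Plancherel's theorem,
\begin{equation}
\label{plancherel}
\sum_kf(h\lambda_k)\,\|\chi v_k\|_{L^2}^2=\frac1{(2\pi h)^3}\int F(p)\,dp.
\end{equation}
Summed over $\chi$, the left-hand side becomes $\sum_kf(h\lambda_k)$.

\medskip

\textbf{Step 2: propagation of a plane wave.}
Write $A:=\gamma^\alpha(x)\,p_\alpha$ and
$r:=(g^{\alpha\beta}(x)\,p_\alpha p_\beta)^{1/2}$. Formulae \eqref{L} and
\eqref{metric} give the exact identities
\begin{equation}
\label{exact}
e^{-ip\cdot x/h}\,hL\,e^{ip\cdot x/h}=A+hL,
\qquad
e^{itA}=\cos(rt)\,I+i\,\frac{\sin(rt)}r\,A.
\end{equation}
We treat $hL$ as a perturbation of $A$. Put
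\[
U(t):=\chi e^{itA},
\qquad
V(t):=i\int_0^te^{i(t-s)A}LU(s)\,ds,
\qquad
\Phi:=e^{ip\cdot x/h}(U+hV).
\]
Then $\partial_tU=iAU$ and $\partial_tV=iAV+iLU$, so
\[
\Phi(0)=E,
\qquad
(\partial_t-ihL)\Phi=-ih^2e^{ip\cdot x/h}LV.
\]
On $\operatorname{supp}\chi$ the $x$-derivatives of $r$ are $O(|p|)$ and those
of $A/r$ are $O(1)$, by homogeneity. So the $x$-derivatives of $e^{itA}$ of
order $j$ are $O((1+|t||p|)^j)$. Each term of $LV$ contains at most two
differentiations, whence $\|LV(t)\|_{L^2}\le C|t|(1+|t||p|)^2$. As $e^{ithL}$
is unitary, Duhamel's formula yields
\begin{equation}
\label{duhamel}
\|e^{ithL}E-\Phi(t)\|_{L^2}\le Ch^2t^2(1+|t||p|)^2.
\end{equation}

\textbf{Step 3: the commutator.}
We now evaluate $\langle E,\Phi(t)\rangle=\int\chi\tr(U+hV)\,dx$. Clearly
$\tr U=2\chi\cos(rt)$. For the other term we use \eqref{L} and integrate by
parts to remove the derivative from $\gamma^\alpha$:
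\begin{align*}
\int\chi\tr V\,dx
&=i\int_0^t\!\!\int\tr\bigl(U(t-s)\,LU(s)\bigr)\,dx\,ds\\
&=\frac12\int_0^t\!\!\int\tr\Bigl(U(t-s)\,\gamma^\alpha\,\partial_\alpha U(s)
-\bigl(\partial_\alpha U(t-s)\bigr)\gamma^\alpha\,U(s)\Bigr)\,dx\,ds\\
&=\frac12\int_0^t\!\!\int
\tr\bigl(\gamma^\alpha\,[\partial_\alpha U(s),U(t-s)]\bigr)\,dx\,ds.
\end{align*}
In the last line we replaced $s$ by $t-s$ in the second summand and used the
cyclicity of the trace.

By \eqref{exact}, $U$ is a combination of $I$ and $A$ with scalar
coefficients. Terms in which $\partial_\alpha$ falls on these coefficients
commute with $U(t-s)$. Thus all derivatives of $\chi$ and $r$ drop out,
leaving
\[
[\partial_\alpha U(s),U(t-s)]
=\chi^2\,\frac{\sin(rs)\sin(r(t-s))}{r^2}\,[A,\partial_\alpha A].
\]
Put $q:=(\gamma^\alpha,A,\partial_\alpha A)$. Then
$\tr(\gamma^\alpha[A,\partial_\alpha A])=4iq$ by \eqref{triple}. Since
\[
2\int_0^t\sin(rs)\sin(r(t-s))\,ds=\frac{\sin(rt)}r-t\cos(rt),
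\]
we arrive at
\begin{equation}
\label{pairing}
\langle E,\Phi(t)\rangle=\int\chi^2\left[2\cos(rt)
+\frac{ihq}{r^2}\left(\frac{\sin(rt)}r-t\cos(rt)\right)\right]dx.
\end{equation}

Write $f(\mu)=\int e^{it\mu}\phi(t)\,dt$ with $\phi$ a Schwartz function, so
that $f(hL)=\int e^{ithL}\phi(t)\,dt$. As $f$ vanishes on the negative axis,
integration against $\phi$ turns $2\cos(rt)$, $2i\sin(rt)$ and $2it\cos(rt)$
into $f(r)$, $f(r)$ and $f'(r)$ respectively. So it turns \eqref{pairing} into
\[
F_0(p):=\int\chi^2\left[f(r)
+\frac{hq}{2r^2}\left(\frac{f(r)}r-f'(r)\right)\right]dx,
\]
and \eqref{duhamel} gives
\begin{equation}
\label{err1}
|F(p)-F_0(p)|\le Ch^2(1+|p|)^2.
\end{equation}

\textbf{Step 4: integration over momentum.}
For large $p$ we need a second bound. The function $\mu^mf(\mu)$ is bounded,
so \eqref{elliptic} implies $\|f(hL)E\|_{H^m}\le C_mh^{-m}$. In the formula
\[
F(p)=\int e^{-ip\cdot x/h}\chi\tr\bigl(f(hL)E\bigr)\,dx
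\]
each integration by parts gains a factor $h/|p|$. Hence
$|F(p)|\le C_m|p|^{-m}$ for $m=0,1,\dots$. The function $F_0$ is bounded and
has bounded support, uniformly in $h$. Taking $m=0$ and $m=22$, we get
\begin{equation}
\label{err2}
|F(p)-F_0(p)|\le C(1+|p|)^{-22}.
\end{equation}
The product of \eqref{err1} to the power $3/4$ and \eqref{err2} to the power
$1/4$ reads $|F-F_0|\le Ch^{3/2}(1+|p|)^{-4}$. Therefore
$\int F\,dp=\int F_0\,dp+O(h^{3/2})$.

To integrate $F_0$, fix $x$ and use polar coordinates in $p$ with respect to
the metric $g(x)$. The measure $dp$ becomes
$\sqrt{\det g_{\alpha\beta}}\,r^2dr\,d\omega$, with $d\omega$ the area element
of the unit sphere. The spherical mean of $p_\nu p_\beta/r^2$ is
$g_{\nu\beta}/3$. As
$q=(\gamma^\alpha,\gamma^\nu,\partial_\alpha\gamma^\beta)\,p_\nu p_\beta$, the
spherical mean of $q/r^2$ is $4\tau/3$, by \eqref{tau}. Thus
\begin{align*}
\int F_0\,dp
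&=4\pi\int_M\chi^2\int_0^\infty
\Bigl[r^2f+\frac23h\tau\,(rf-r^2f')\Bigr]dr\,d\mathrm{vol}\\
&=4\pi\int_M\chi^2\int_0^\infty(r^2+2h\tau r)\,f\,dr\,d\mathrm{vol}.
\end{align*}
Substitution into \eqref{plancherel} and summation over $\chi$ give
\eqref{trace1}.
\end{proof}

\section{Proof of Theorem \ref{thm}}
\label{sec:proof}

The eigenvalues of \eqref{problem} are those of the operator
\[
w^{-1/2}Lw^{-1/2}=w^{-1}L-\frac i2\gamma^\alpha(\partial_\alpha w^{-1}),
\]
which has the form \eqref{L} with $\gamma^\alpha$ replaced by
$w^{-1}\gamma^\alpha$. This replacement multiplies $g_{\alpha\beta}$ by $w^2$,
$\gamma_\beta$ by $w$ and $d\mathrm{vol}$ by $w^3$. It multiplies $\tau$ by
$w^{-1}$, because in \eqref{tau} the derivative of $w^{-1}$ comes with the
factor $g_{\beta\nu}(\gamma^\alpha,\gamma^\nu,\gamma^\beta)=0$. So
Lemma~\ref{lem:trace} applies with $\int_Md\mathrm{vol}$ and
$\int_M\tau\,d\mathrm{vol}$ replaced by
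\[
\int_Mw^3\,d\mathrm{vol}=6\pi^2a_0
\qquad\text{and}\qquad
\int_Mw^2\tau\,d\mathrm{vol}=S(\xi)=2\pi^2b_0\,,
\]
where we used $\|\xi\|=w$ and Lemma~\ref{lem:spinor}. This proves
\eqref{trace}.

Suppose that \eqref{weyl} holds. As $f$ is compactly supported in
$(0,+\infty)$,
\begin{equation}
\label{compare}
\sum_kf(h\lambda_k)=-\int f'(r)\,N(r/h)\,dr
=\int_0^\infty\left(\frac{3ar^2}{h^3}+\frac{2br}{h^2}\right)f(r)\,dr+o(h^{-2}).
\end{equation}
Take $f\ge0$, not identically zero. Comparison with \eqref{trace} gives first
$a=a_0$ and then $b=b_0$.

Suppose instead that \eqref{weylmoll} holds. Formula \eqref{trace}, with
$f\ge0$ equal to 1 on $[1,2]$, shows that
$N(2\lambda)-N(\lambda)=O(\lambda^3)$. Summing over dyadic intervals, we get
$N(\lambda)\le C(1+|\lambda|)^3$. Consequently, the function
\[
G(\mu):=-\int f'(r)\,N(r/h-\mu)\,dr=-\int f'(r+h\mu)\,N(r/h)\,dr
\]
satisfies $|G''(\mu)|\le Ch^2(h^{-1}+|\mu|)^3\le Ch^{-1}(1+|\mu|)^3$.
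Taylor's formula and the two conditions on $\rho$ now give
\[
-\int f'(r)\,(\rho*N)(r/h)\,dr=\int\rho(\mu)\,G(\mu)\,d\mu=G(0)+O(h^{-1}).
\]
So replacing $N$ by $\rho*N$ in \eqref{compare} costs only $O(h^{-1})$, and
the same comparison yields $a=a_0$ and $b=b_0$. \qed

\appendix

\section{Example}
\label{sec:example}

The following check of signs and constants is not used in the proof.

Let $M$ be the unit sphere $\mathbb{S}^3$ and let $e_1,e_2,e_3$ be
left-invariant orthonormal vector fields with
$[e_j,e_k]=2\sum_l\varepsilon_{jkl}e_l$. Take $w=1$ and
$\gamma^\alpha=\sum_js_je_j{}^\alpha$, where the $s_j$ are the standard Pauli
matrices. Formula \eqref{tau} gives
\[
\tau=\frac18\sum_{j,k,l}\varepsilon_{jkl}\,g(e_k,[e_j,e_l])=-\frac32\,.
\]
The volume is $2\pi^2$, so $a_0=1/3$ and $b_0=-3/2$, and the density of
eigenvalues in \eqref{trace} is $\lambda^2-3\lambda$.

The spectrum can also be found directly. Identify half-densities with
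functions by means of the Riemannian density. The $e_j$ are divergence-free,
so $L=-i\sum_js_je_j$, and the commutation relations give $(L-1)^2=1-\Delta$.
On 2-columns the operator $1-\Delta$ has eigenvalues $n^2$, $n=1,2,\dots$, of
multiplicity $2n^2$. Each eigenspace is preserved by the $e_j$, and $L$ has
zero trace on it because $\tr s_j=0$. Hence $L$ has eigenvalues $1\pm n$ with
multiplicities $n(n\mp1)$. In particular, a positive integer $\lambda$ has
multiplicity
\[
(\lambda-1)(\lambda-2)=\lambda^2-3\lambda+2,
\]
in agreement with \eqref{trace}.

\end{document}
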